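\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\BS}{\hat\Sigma}
\newcommand{\C}{\mathcal C}
\newcommand{\set}[1]{\left\{#1\right\}}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem*{ex}{Example}
\newtheorem*{rems}{Remarks}

\begin{document}

\title{The fibre of the Bott-Samelson resolution,\\ seen from the target}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gaussent's theorem that the fibre of a Bott-Samelson resolution over a $T$-fixed point is a union of cells defined by linear equations. The only tool is the partition of a projective line into a point and an affine line. Reading galleries backwards, we then obtain the same conclusion for the particular cells chosen by Gaussent, together with their dimensions. These cells need a change of coordinates: an example shows that they are not always linear in the original ones.
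\end{abstract}

\section{Introduction}

This note gives an elementary proof of Gaussent's description [G1] of the fibre of the Bott-Samelson resolution. As he does, we follow Contou-Carr\`ere [CC] and regard the resolution as a variety of galleries.

We work over an algebraically closed field $k$ of any characteristic. All varieties, fibres included, carry their reduced structure. A \emph{cellular decomposition} is a finite partition into locally closed subvarieties isomorphic to affine spaces, which can be listed so that the union of the first $m$ of them is closed for every $m$.

Let $G$ be a connected semi-simple group over $k$. Fix a maximal torus, a Borel subgroup and a parabolic subgroup $T\subset B\subset P$, and let $W_P\subset W$ be the Weyl groups of $P$ and $G$. A class $\overline w\in W/W_P$, with shortest element $w$, gives a Bruhat cell $\Sigma(\overline w)=BwP/P$, whose closure is the Schubert variety $\overline\Sigma(\overline w)$. The main theorem of [G1] is the following.

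\begin{main}
Let $\tau$ be a reduced word for $w$, let $\pi:\BS(\tau)\to\overline\Sigma(\overline w)$ be the corresponding Bott-Samelson resolution, and let $x\in\overline\Sigma(\overline w)$ be fixed by $T$. Then $\pi^{-1}(x)$ has a cellular decomposition in which every cell is cut out by linear equations in an open subset of $\BS(\tau)$ isomorphic to an affine space.
\end{main}

We prove it in two forms. In Theorem 1, the open subsets and their coordinates are those of [G1], and the equations say that certain coordinates vanish. This already proves the statement above. Theorem 2 treats the cells used in [G1], which are different ones. It shows that they are coordinate subspaces of the same open subsets for new coordinates, and it gives their dimensions. Theorem 1 of [G1] asserts explicit linear equations for these cells in the \emph{old} coordinates. That assertion is false as printed. We give a counterexample, and we show that the printed equations do hold after a change of variables. (We refer throughout to the arXiv version of [G1]. Gaussent later published a correction [G2], whose text we have not seen, and we claim no priority for noticing the error.)

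There are several later proofs that the fibre is paved by affine spaces. For $k=\mathbb C$ and $P=B$, H\"arterich [H\"a, Proposition 2.1] reorders a product of root elements by Chevalley's commutator formula. He obtains polynomial equations for Gaussent's cells, triangular with respect to the height of roots, and finds the dimensions by counting walls. Haines [Ha, \S\S5--6] argues by induction, projecting the fibre to the last chamber but one and trivialising the projection over Bruhat cells. De Cataldo, Haines and Li [dCHL, \S7.1], following a referee's suggestion, apply the Bia\l ynicki-Birula theorem to a one-parameter subgroup adapted to $x$, for which the fibre is a union of cells.

The idea of adapting the cells to $x$ in Theorem 1 is that of [dCHL], and working from the end of the gallery in Theorem 2 is in the spirit of Haines's induction. The simplification is that both theorems follow from one proposition, proved directly from the projective line, which supplies the equations along with the cells. We use no commutator formula, no combinatorics of walls and no Bia\l ynicki-Birula theorem. Theorem 1 uses the Bruhat decomposition only in rank one.

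The paper is organised as follows. In \S2 we recall two textbook facts and the notion of a gallery. In \S3 we construct the charts and the cells of the Bott-Samelson variety. In \S4 we prove the two theorems and compare them with the equations of [G1].

\section{Preliminaries}

\subsection{The Group}

For each root $\be$, fix an isomorphism $p_\be$ from $\mathbb G_a$ onto the root subgroup $U(\be)$. Let $N$ be the unipotent radical of $B$, and write $\be>0$ if $U(\be)\subset N$. For $v\in W$ we have $vU(\be)v^{-1}=U(v\be)$. A simple root $\al$, with reflection $s$, gives a parabolic subgroup $P_s=B\cup BsB$. We shall use the following two facts (see [Bo, \S\S14, 21]).

\medskip
\noindent{\bf (A) Rank one.} For $v\in W$, the variety $L=vP_s/B$ is a projective line, and $t\mapsto p_{v(-\al)}(t)\,vB$ is an isomorphism from the affine line onto $L\setminus\set{vsB}$.

\medskip
\noindent{\bf (B) Bruhat decomposition.} Let $Q$ be $B$ or $P$. Every $N$-orbit in $G/Q$ contains exactly one point of the form $z=vQ$ with $v\in W$, and these are the $T$-fixed points. Let $I(z)$ be the set of roots $\be>0$ such that $U(\be)$ does not fix $z$. For any order of the factors, the map
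$$k^{I(z)}\to Nz,\qquad (t_\be)\mapsto\Big(\prod_{\be\in I(z)}p_\be(t_\be)\Big)z$$
is an isomorphism. The cardinality of $I(z)$ is the length $l(v)$ of the shortest $v$ with $z=vQ$.

\subsection{Galleries}

We call the points of $G/B$ \emph{chambers}. Let $\tau=(s_1,\dots,s_r)$ be any word in the simple reflections, and let $\al_i$ be the simple root of $s_i$.

\begin{dfn}
A \emph{gallery} of type $\tau$ is a sequence of chambers $(E_0,\dots,E_r)$ such that $E_{i-1}$ and $E_i$ have the same image in $G/P_{s_i}$ for $1\le i\le r$. Its \emph{source} is $E_0$, and its \emph{target} is the image of $E_r$ in $G/P$.
\end{dfn}

\begin{dfn}
A \emph{combinatorial gallery} is a sequence $\g=(v_0,\dots,v_r)$ in $W$ with $v_i\in\set{v_{i-1},v_{i-1}s_i}$, identified with the gallery $(v_0B,\dots,v_rB)$. The \emph{root of its $i$-th step} is $\be_i=v_i(-\al_i)$.
\end{dfn}

Our indices increase from the source to the target, whereas those of [G1] decrease.

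\section{The Bott-Samelson Variety}

\subsection{Definition}

For $v\in W$, let $\BS_v(\tau)\subset(G/B)^{r+1}$ be the closed subvariety of galleries of type $\tau$ and source $vB$. The \emph{Bott-Samelson variety} is $\BS(\tau)=\BS_1(\tau)$, and $\pi:\BS(\tau)\to G/P$ sends a gallery to its target. The usual model $P_{s_1}\times_B\cdots\times_BP_{s_r}/B$ of [De] is identified with this one by
$$[g_1,\dots,g_r]\mapsto(B,\ g_1B,\ \dots,\ g_1\cdots g_rB)$$
(see [CC]). When $\tau$ is a reduced word for $w$, the map $\pi$ is the resolution of $\overline\Sigma(\overline w)$ considered in the introduction. We shall not need $\tau$ to be reduced.

\subsection{Charts and Cells}

For a combinatorial gallery $\g$ and $a=(a_1,\dots,a_r)\in k^r$, put
$$n_i(a)=p_{\be_1}(a_1)\cdots p_{\be_i}(a_i),\qquad
\varphi_\g(a)=\big(n_i(a)\,v_iB\big)_{0\le i\le r}.$$
If $v_0=1$ and $\g_i=v_{i-1}^{-1}v_i$, this is the chart
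$$[\,p_{\g_1(-\al_1)}(a_1)\g_1,\ \dots,\ p_{\g_r(-\al_r)}(a_r)\g_r\,]$$
of [G1, \S3.2], up to a non-zero constant factor in each variable. Indeed, $v_{i-1}$ conjugates $U(\g_i(-\al_i))$ to $U(\be_i)$.

The cells depend on an element $c\in W$, which we call their \emph{centre}. For $v=c=1$ the next statement is in [G1, \S3], and other centres are familiar from work on folded galleries such as [GL] and [PRS].

\begin{prop}
Fix $v,c\in W$, and let $\g$ run over the combinatorial galleries of type $\tau$ with $v_0=v$.

i) Each $\varphi_\g$ is an isomorphism from $k^r$ onto an open subset $U^\g$ of $\BS_v(\tau)$.

ii) The coordinate subspaces
$$\C^\g(c)=\set{\varphi_\g(a)\ :\ a_i=0\ \text{ whenever }\ c^{-1}\be_i<0}$$
form a cellular decomposition of $\BS_v(\tau)$.
\end{prop}

\begin{proof}
We use induction on $r$, the variety being a point for $r=0$. Let $q:\BS_v(\tau)\to\BS_v(s_1,\dots,s_{r-1})$ forget the last chamber. Take a combinatorial gallery $\delta=(v_0,\dots,v_{r-1})$ and put $L=v_{r-1}P_{s_r}/B$. The chambers that extend $\varphi_\delta(a)$ are the points of $n_{r-1}(a)L$. So we have an isomorphism
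$$U^\delta\times L\ \simeq\ q^{-1}(U^\delta),\qquad
(\varphi_\delta(a),E)\mapsto(\varphi_\delta(a),\,n_{r-1}(a)E),$$
whose inverse applies $n_{r-1}(a)^{-1}$ to the last chamber. If $\g$ is either of the two combinatorial galleries extending $\delta$, then $L=v_rP_{s_r}/B$, and in this product $\varphi_\g$ reads
$$(a,a_r)\mapsto\big(\varphi_\delta(a),\ p_{\be_r}(a_r)v_rB\big).$$
By (A), this proves i).

The two extensions of $\delta$ have opposite roots $\be_r$. Call them $\g^+$ and $\g^-$ according to the sign of $c^{-1}\be_r$, and let $e$ be the last chamber of $\g^-$. By (A) again,
$$\C^{\g^-}(c)=\C^\delta(c)\times\set{e},\qquad
\C^{\g^+}(c)=\C^\delta(c)\times(L\setminus\set{e}).$$
These are a closed subset of $q^{-1}(\C^\delta(c))$ and its complement. To obtain ii), take the list of the $\delta$'s given by induction and replace each $\delta$ by $\g^-,\g^+$, in this order.
\end{proof}

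\section{The Fibre}

Fix a $T$-fixed point $x=uP$ of $G/P$, with $u$ shortest in its class. Let $\Gamma_x$ be the set of combinatorial galleries of type $\tau$ with $v_0=1$ and $v_rP=x$.

\subsection{Cells Centred at the Target}

\begin{thm}
The fibre $\pi^{-1}(x)$ has the cellular decomposition
$$\pi^{-1}(x)=\coprod_{\g\in\Gamma_x}\C^\g(u).$$
The cell $\C^\g(u)$ is defined in the open subset $U^\g\simeq k^r$ by the linear equations $a_i=0$, for the indices $i$ such that $u^{-1}\be_i<0$.
\end{thm}

\begin{proof}
Apply Proposition 1 with $v=1$ and $c=u$. A point $\varphi_\g(a)$ of a cell $\C^\g(u)$ has target $n_r(a)v_rP$. Every factor of $n_r(a)$ lies in $uNu^{-1}$, so $n_r(a)$ fixes $x$. Therefore
$$n_r(a)v_rP=x\iff v_rP=n_r(a)^{-1}x\iff v_rP=x.$$
Thus the cell lies in the fibre if $\g\in\Gamma_x$, and misses it otherwise. The closed unions of cells in $\BS(\tau)$ meet the fibre in closed sets, so the induced order has the required property.
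\end{proof}

This proves the theorem of the introduction.

\subsection{Cells Centred at the Source}

We turn to the centre $c=1$. Write $\C^\g=\C^\g(1)$, and put
$$J(\g)=\set{i:\ v_i(\al_i)<0},\qquad D(\g)=\set{i:\ v_{i-1}(\al_i)<0}.$$
The set $J(\g)$ indexes the free coordinates on $\C^\g$; its elements correspond to the load-bearing walls of [G1]. The cardinality of $D(\g)$ is Deodhar's defect [Deo].

\begin{lem}
For any combinatorial gallery $\g$, the cell $\C^\g$ consists of the galleries of type $\tau$ and source $v_0B$ such that $E_i\in Nv_iB/B$ for all $i$.
\end{lem}

\begin{proof}
The set so described contains $\C^\g$, because $n_i(a)\in N$ on $\C^\g$. As $\g$ varies with $v_0$ fixed, these sets are disjoint by (B), while the $\C^\g$ already cover $\BS_{v_0}(\tau)$.
\end{proof}

The retraction of the building with centre $B$ sends $NvB/B$ to $vB$. So for $v_0=1$ the lemma says that $\C^\g$ is the set of galleries retracting onto $\g$. Hence the sets $\C^\g_x=\C^\g\cap\pi^{-1}(x)$ are exactly the cells studied in [G1, \S4].

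\begin{thm}
The sets $\C^\g_x$, for $\g\in\Gamma_x$, form a cellular decomposition of $\pi^{-1}(x)$. For each such $\g$, the affine space $U^\g$ has coordinates
$$(a_i)_{i\notin J(\g)},\qquad (b_i)_{i\in D(\g)},\qquad (t_\be)_{\be\in I(v_rB)}$$
in which $\C^\g_x$ is defined by the linear equations
$$a_i=0\quad(i\notin J(\g)),\qquad t_\be=0\quad(\be\in I(x)).$$
In particular,
$$\dim\C^\g_x=\#J(\g)-l(u)=\#D(\g)+l(v_r)-l(u).$$
\end{thm}

\begin{proof}
Since $\pi(\C^\g)\subset Nv_rP/P$, fact (B) shows that a cell $\C^\g$ of $\BS(\tau)$ can meet the fibre only if $\g\in\Gamma_x$. So, by Proposition 1, it suffices to construct the coordinates for $\g\in\Gamma_x$.

Let $Y$ be the subvariety of $\C^\g$ where $E_r=v_rB$. By Lemma 1, it consists of the galleries of type $\tau$ satisfying
$$E_r=v_rB\qquad\text{and}\qquad E_i\in Nv_iB/B\quad(0\le i\le r).$$
We have not imposed $E_0=B$, since it follows from the condition for $i=0$. Now read these galleries backwards. By Lemma 1 again, $Y$ becomes the \emph{whole} cell of $(v_r,\dots,v_0)$ in $\BS_{v_r}(s_r,\dots,s_1)$. The step from $v_i$ to $v_{i-1}$ has root $v_{i-1}(-\al_i)$, so Proposition 1 gives an isomorphism $(b_i):Y\simeq k^{D(\g)}$.

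A group fixing $v_rB$ fixes $x$, so $I(x)\subset I(v_rB)$. Put
$$m(t)=\prod_{\be\in I(v_rB)}p_\be(t_\be),$$
with the factors indexed by $I(x)$ on the left. The cell $\C^\g$ is $N$-stable by Lemma 1, and the map
$$k^{I(v_rB)}\times Y\to\C^\g,\qquad(t,g)\mapsto m(t)g$$
is an isomorphism: one recovers $t$ from the last chamber by (B), and then $g$ by applying $m(t)^{-1}$. Thus the $b_i$ and the $t_\be$ are coordinates on $\C^\g$. The chart $U^\g$ is the product of $\C^\g$ and the affine space with coordinates $(a_i)_{i\notin J(\g)}$, so we have the announced coordinates on $U^\g$.

The factors of $m(t)$ not indexed by $I(x)$ fix $x$. Hence, for $g\in Y$,
\begin{equation}
\pi\big(m(t)g\big)=m(t)x=\Big(\prod_{\be\in I(x)}p_\be(t_\be)\Big)x.
\end{equation}
By (B), this equals $x$ if and only if $t_\be=0$ for all $\be\in I(x)$. The dimension follows from $\#I(x)=l(u)$ and $\#I(v_rB)=l(v_r)$.
\end{proof}

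\begin{rems}
1) By (1), the map $\pi:\C^\g\to\Sigma(\overline u)$ is a coordinate projection. This gives the product decomposition $\C^\g\simeq\C^\g_x\times\Sigma(\overline u)$ of [G1, Proposition 8]. The translation by $m(t)$ used here is the standard trivialisation over a Bruhat cell, as in [Ha, Proposition 5.3].

2) For $P=B$ we have $v_r=u$ and $\C^\g_x=Y$. Counting the cells by dimension then gives Deodhar's polynomial $\sum_{\g\in\Gamma_x}q^{\#D(\g)}$ [Deo, Proposition 3.9]; see also [JW, \S5]. The defects of a gallery are simply the load-bearing steps of the reversed gallery.
\end{rems}

\subsection{Comparison with Gaussent's Equations}

Nothing above depends on this subsection. Theorem 1 of [G1] identifies $\C^\g_x$ with a subspace $\mathfrak J^2_r(\g)$ of $\C^\g$ which is linear in the coordinates $a_i$. In our notation, this subspace has one equation $f_\be=0$ for each wall separating the source from $x$, that is, for each $\be\in I(x)$. The form $f_\be$ is a signed sum of the variables attached to the last crossing of that wall and to the later bends on it. All of these variables have $\be_i=\be$.

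The following example shows that the higher-order terms allowed in [H\"a, Proposition 2.1] do occur, even for a reduced word.

\begin{ex}
Let $G=PGL_4$, with $P=B$ upper triangular, and let $\sigma_j$ be the transposition $(j,j+1)$. Denote the root $\varepsilon_i-\varepsilon_j$ by $ij$, and take $p_{ij}(t)=1+te_{ij}$, where the $e_{ij}$ are the matrix units. Consider the reduced word $\tau=(\sigma_1,\sigma_2,\sigma_1,\sigma_3,\sigma_2,\sigma_1)$ and the combinatorial gallery with steps
$$(\g_1,\dots,\g_6)=(\sigma_1,\sigma_2,\sigma_1,1,1,\sigma_1).$$
Its roots $\be_1,\dots,\be_6$ are $12,\ 13,\ 23,\ 41,\ 12,\ 32$. Its target $x=\sigma_1\sigma_2B$ is the flag
$$\langle e_2\rangle\subset\langle e_2,e_3\rangle\subset\langle e_1,e_2,e_3\rangle.$$
On $\C^\g$ we have $a_4=a_6=0$, and
\begin{align*}
n_6(a)&=(1+a_1e_{12})(1+a_2e_{13})(1+a_3e_{23})(1+a_5e_{12})\\
&=1+(a_1+a_5)e_{12}+(a_2+a_1a_3)e_{13}+a_3e_{23}.
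\end{align*}
The target of $\varphi_\g(a)$ is $n_6(a)x$. So $\C^\g_x$ is defined by
$$a_4=a_6=0,\qquad a_1+a_5=0,\qquad a_2+a_1a_3=0.$$
It contains $0$, $(1,0,0,0,-1,0)$ and $(0,0,1,0,0,0)$, but not the sum of the last two points. Hence no system of linear equations in the $a_i$ defines it, whatever the characteristic or the scaling of the variables. In $\mathfrak J^2_r(\g)$, the last equation is replaced by $a_2=0$.
\end{ex}

So the change of coordinates in Theorem 2 cannot be avoided. We end by showing that it is the only repair needed.

\begin{prop}
Let $\g\in\Gamma_x$. For each $\be\in I(x)$, let $f_\be$ be any non-zero linear form in the variables $a_i$ with $\be_i=\be$. Then some $T$-equivariant automorphism of $U^\g$ preserves $\C^\g$ and maps the common zero set of the $f_\be$ in $\C^\g$ onto $\C^\g_x$. In particular, this applies to $\mathfrak J^2_r(\g)$.
\end{prop}

\begin{proof}
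An element $h\in T$ multiplies $a_i$ by $\be_i(h)$, $b_i$ by $\big(v_{i-1}(-\al_i)\big)(h)$, and $t_\be$ by $\be(h)$. Complete the $f_\be$ to a basis of $T$-eigenvectors of the span of the $a_i$, $i\in J(\g)$. This basis and the family $(b_i,t_\be)$ are two coordinate systems on $\C^\g$ which vanish at $\g$ and consist of eigenvectors. They have the same weights with the same multiplicities, since their differentials are two bases of the cotangent space at $\g$. Match them by a weight-preserving bijection that pairs $f_\be$ with $t_\be$ for each $\be\in I(x)$. This defines the required automorphism on $\C^\g$. Extend it to $U^\g$ by leaving the $a_i$ with $i\notin J(\g)$ unchanged.
\end{proof}

\section{References}

\noindent{\bf [Bo]} {\sc A. Borel}, {\em Linear Algebraic Groups}, second edition, Graduate Texts in Math. 126, Springer-Verlag, New York (1991).

\noindent{\bf [CC]} {\sc C. Contou-Carr\`ere}, {\em G\'eom\'etrie des groupes semi-simples, r\'esolutions \'equivariantes et lieu singulier de leurs vari\'et\'es de Schubert}, Th\`ese d'\'etat, Universit\'e Montpellier II (1983).

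\noindent{\bf [dCHL]} {\sc M. A. de Cataldo, T. J. Haines, L. Li}, Frobenius semisimplicity for convolution morphisms, arXiv:1602.00645.

\noindent{\bf [De]} {\sc M. Demazure}, D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees, {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, {\bf 7} (1974), 53--88.

\noindent{\bf [Deo]} {\sc V. Deodhar}, A combinatorial setting for questions in Kazhdan-Lusztig theory, {\em Geom. Dedicata}, {\bf 36} (1990), 95--119.

\noindent{\bf [G1]} {\sc S. Gaussent}, The fibre of the Bott-Samelson resolution, arXiv:math/0103009 (2001).

\noindent{\bf [G2]} {\sc S. Gaussent}, Corrections and new results on ``The fibre of the Bott-Samelson resolution'', {\em Indag. Math. (N.S.)}, {\bf 14} (2003).

\noindent{\bf [GL]} {\sc S. Gaussent, P. Littelmann}, LS-galleries, the path model and MV-cycles, arXiv:math/0307122.

\noindent{\bf [Ha]} {\sc T. J. Haines}, Cellular pavings of fibers of convolution morphisms, {\em \'Epijournal G\'eom. Alg\'ebrique}, {\bf 9} (2025), Article 9.

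\noindent{\bf [H\"a]} {\sc M. H\"arterich}, The $T$-equivariant cohomology of Bott-Samelson varieties, arXiv:math/0412337.

\noindent{\bf [JW]} {\sc B. Jones, A. Woo}, Mask formulas for cograssmannian Kazhdan-Lusztig polynomials, arXiv:1011.1110.

\noindent{\bf [PRS]} {\sc J. Parkinson, A. Ram, C. Schwer}, Combinatorics in affine flag varieties, arXiv:0801.0709.

\end{document}
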